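# A Short Soundness Proof for the Digitization of Markov Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Digitization turns a Markov automaton into a Markov decision process by cutting time into pieces of length δ. Quatmann, Junges and Katoen showed that this is sound for any combination of timed reachability, untimed reachability and expected reward objectives, under all measurable schedulers. We give a short proof of their theorem with the same error bounds. The central estimate becomes a one-line exponential moment calculation. A single use of memorylessness handles schedulers and rewards, and the case δ = ∞ yields the exact reduction for untimed objectives.

## 1 Introduction

In a Markov automaton (MA) [1], instantaneous controlled choices alternate with exponentially distributed delays. Often one scheduler has to meet several requirements at once. A job schedule, for instance, may have to keep a deadline with high probability and also have low expected cost. Quatmann, Junges and Katoen [2] reduce such questions to Markov decision processes (MDPs). Their main theorem [2, Thm. 5] encloses the achievable points of an MA between two sets computed from its *digitization*.

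Two things make this delicate. Schedulers see exact sojourn times, which the MDP does not record. Moreover, the digital clock runs fast, since a piece of a sojourn that is cut short by a transition still counts as δ time units.

This paper proves the theorem from the definitions, for all measurable schedulers, all four threshold relations, all forms of time intervals, and possibly infinite expected rewards. We cut each sojourn into *steps* and keep the true duration of every step. Three observations then suffice.

- At the start of a step, the remaining sojourn time is exponential whatever the scheduler has done. This yields the transition probabilities and the rewards of the MDP.
- If $\lambda$ bounds the rates, the duration $D$ of a Markovian step satisfies $\mathbb E\,e^{\lambda D}\ge1+\lambda\delta$, conditionally on the past. The error bound is a product of these factors.
- Real and digital time can be compared separately at the two ends of each sojourn. This treats all time intervals together.

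The first observation replaces the separate inductions for path probabilities and rewards in [2, Apps. C, D, E.1]. The second replaces the induction over time-shifted schedulers and modified initial states in [2, App. E.2], including its auxiliary lemma and integral estimates. The third replaces the four interval cases treated there. We also prove the reward identity for the digitization, which [2] obtains by analogy. Complete proofs are given in the appendix.

*Related work.* Digitization was developed for interactive Markov chains by Zhang and Neuhäußer [3] and carried over to MAs in [4,5]. The error term $1-(1+\lambda\delta)^ke^{-\lambda\delta k}$ occurs in [5, Thm. 5.3] for the optimal value of a single objective. There it comes from counting jumps in the cells of a fixed time grid. That argument does not extend to arbitrary schedulers [2, App. F]. Recent work on parametric MAs [6] invokes the theorem of [5] without reproving it.

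From [2] we take the statements, the two scheduler translations, the exceptional event behind the main error term, and the final passage from values to achievable points. Defining a scheduler by conditional action probabilities goes back at least to Derman and Strauch [7], and exponential moments are a textbook tool. Our contribution is the argument built on remaining sojourn times, in particular the proof of Lemma 2. All comparisons refer to the arXiv version of [2]. We have not been able to consult the full text of its journal version or of the dissertation [8].

## 2 Preliminaries

*Notations.* The indicator of a condition $C$ is $[C]$. We use $e^{-\infty}=0$, $t/\infty=0$ and $0\cdot\infty=0$.

### 2.1 Models

We use the normal form of [2], in which maximal progress has been applied and there are no terminal states.

**Definition 1 (Markov automaton).** An MA $\mathcal M$ consists of:

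- a finite state set $S=\mathrm{PS}\uplus\mathrm{MS}$ of *probabilistic* and *Markovian* states, with an initial state $s_0$;
- for each state $s$, a finite nonempty set $\mathit{Act}(s)$ of actions, where $\mathit{Act}(s)=\{\bot\}$ for $s\in\mathrm{MS}$;
- a distribution $P(s,\alpha,\cdot)$ on $S$ for each $\alpha\in\mathit{Act}(s)$;
- a rate $E(s)>0$ for each $s\in\mathrm{MS}$.

A *reward function* $\rho$ assigns nonnegative reals $\rho(s)$ to states and $\rho(s,\alpha)$ to state–action pairs. We put $\lambda=\max_{s\in\mathrm{MS}}E(s)$.

An MDP has states, actions, transition probabilities and action rewards, but no timing.

**Definition 2 (Digitization).** Let $\delta\in(0,\infty]$. The MDP $\mathcal M_\delta$ has the states, initial state and actions of $\mathcal M$. At probabilistic states, its transition probabilities $P_\delta$ and action rewards $\rho_\delta$ are those of $\mathcal M$. For $s\in\mathrm{MS}$, with $q_s=1-e^{-E(s)\delta}$,

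$$P_\delta(s,\bot,s')=q_s\,P(s,\bot,s')+(1-q_s)\,[s'=s],\qquad \rho_\delta(s,\bot)=q_s\Big(\rho(s,\bot)+\frac{\rho(s)}{E(s)}\Big).$$

The MDP $\mathcal M_\infty$ is what [2] calls the *underlying MDP*.

*Paths and schedulers.* A path of $\mathcal M$ is a sequence

$$\pi=s_0\xrightarrow{\alpha_0,t_0}s_1\xrightarrow{\alpha_1,t_1}\cdots,$$

where $t_i\ge0$, and $t_i=0$ if $s_i\in\mathrm{PS}$. Let $\pi_i$ be the prefix ending in $s_i$, and let $T_i=t_0+\dots+t_{i-1}$. We call the stay in $s_i$ during $[T_i,T_{i+1}]$ *visit $i$*.

A *scheduler* $\sigma$ measurably assigns to each finite path $\pi_i$ a distribution $\sigma(\pi_i,\cdot)$ on $\mathit{Act}(s_i)$. It induces a probability measure on paths, under which the following holds given $\pi_i$.

- If $s_i\in\mathrm{PS}$, then $(\alpha_i,s_{i+1})=(\alpha,s')$ with probability $\sigma(\pi_i,\alpha)P(s_i,\alpha,s')$.
- If $s_i\in\mathrm{MS}$, then $t_i$ is exponential with rate $E(s_i)$ and, independently, $s_{i+1}$ has distribution $P(s_i,\bot,\cdot)$.

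As in [2], the MA is non-Zeno: $T_i\to\infty$ almost surely under every scheduler. We discard all other paths. Schedulers $\bar\sigma$ of $\mathcal M_\delta$ may randomize and may depend on the whole history.

### 2.2 Objectives

*Reachability objectives.* Let $G\subseteq S$, and let $I=[a,b]$ with $0\le a<b$, or $I=[a,\infty)$. In the latter case we put $b=\infty$. The value of the objective $(G,I)$ in $\mathcal M$ is the probability of

$$\Diamond^IG=\{\pi\mid \exists i\colon\ s_i\in G\text{ and }[T_i,T_{i+1}]\cap I\ne\emptyset\}.$$

The objective is *untimed* if $I=[0,\infty)$. For timed objectives we require, as in [2], that $\delta$ is finite and divides the finite endpoints of $I$. Write $k_a=a/\delta$ and $k_b=b/\delta$, with $k_b=\infty$ if $b=\infty$, and set

$$\mathrm{di}(I)=\{k\in\mathbb N\mid k\le k_b,\text{ and }k>k_a\text{ if }a>0\}.$$

A *tick* of a path of $\mathcal M_\delta$ is a transition out of a Markovian state (a "digitization step" in [2]). The value of $(G,I)$ in $\mathcal M_\delta$ is the probability of the set $\Diamond^I_\delta G$ of paths with a prefix that ends in $G$ and whose number of ticks lies in $\mathrm{di}(I)$.

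*Remark.* This $\mathrm{di}(I)$ is the one used in the proofs of [2, App. E.2]. The formula in [2, Sect. 4.3], read literally, would retain $k_a$ when $a>0$. Example 2 shows that $k_a$ has to be excluded.

*Expected reward objectives.* The value of $(\rho,G)$ in $\mathcal M$ is the expectation of $\sum_i\big(\rho(s_i)t_i+\rho(s_i,\alpha_i)\big)$, summed over all $i$ with $s_0,\dots,s_i\notin G$. In $\mathcal M_\delta$ the summand is $\rho_\delta(s_i,\alpha_i)$. These values lie in $[0,\infty]$.

## 3 Multi-objective Model Checking

Fix objectives $\mathbb O_1,\dots,\mathbb O_d$ and relations $\rhd_1,\dots,\rhd_d\in\{<,\le,>,\ge\}$.

**Definition 3 (Achievable points).** A scheduler with values $v_1,\dots,v_d$ *achieves* $p\in\mathbb R^d$ if $v_\ell\rhd_\ell p_\ell$ for all $\ell$. The sets of points achieved by some scheduler of $\mathcal M$ and of $\mathcal M_\delta$ are denoted by $A$ and $A_\delta$, respectively.

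*Problem statement.* Bound $A$ from inside and outside in terms of $A_\delta$, with an error that vanishes as $\delta\to0$.

## 4 Reducing Markov Automata to MDPs

We first relate the schedulers of the two models. We then show that related schedulers have equal values for untimed reachability and expected rewards, and close values for timed reachability.

### 4.1 Schedulers and Untimed Reachability

**Definition 4 (Steps of a path).** Cut visit $i$ into $m_i+1$ *steps*, where $m_i=\lfloor t_i/\delta\rfloor$. The first $m_i$ steps last $\delta$ each, and the final one takes the remaining time, which is less than $\delta$. Number the steps of the whole path $n=0,1,\dots$. If step $n$ belongs to visit $i$, put

$$S_n=s_i,\qquad a_n=\alpha_i,\qquad \Pi_n=\pi_i,$$

and let $R_n$ be the time from the start of step $n$ to the end of visit $i$. The *digitization* of $\pi$ is the path $\mathrm{di}(\pi)=S_0a_0S_1a_1\cdots$ of $\mathcal M_\delta$. Its prefix $S_0a_0\cdots S_n$ is denoted by $H_n$.

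Step $n$ thus lasts $\min(R_n,\delta)$, and it ends its visit iff $R_n<\delta$. For fixed $n$, the prefix $\Pi_n$ tells us how many steps of the current visit precede step $n$. Hence $\Pi_n$ determines $H_n$ and the durations of all earlier steps.

**Lemma 1.** *Under any scheduler $\sigma$, the following holds given $\Pi_n$, where $s=S_n$.*

- **(P)** *If $s\in\mathrm{PS}$, then $(a_n,S_{n+1})=(\alpha,s')$ with probability $\sigma(\Pi_n,\alpha)P(s,\alpha,s')$.*
- **(M)** *If $s\in\mathrm{MS}$, then $R_n$ is exponential with rate $E(s)$. Independently of $R_n$, the state entered at the end of the visit has distribution $P(s,\bot,\cdot)$.*

We say that $\sigma$ and $\bar\sigma$ *match* if the law of $\mathrm{di}(\pi)$ under $\sigma$ is the path measure of $\mathcal M_\delta$ under $\bar\sigma$.

**Proposition 1.** *Every scheduler of $\mathcal M$ matches a scheduler of $\mathcal M_\delta$, and conversely.*

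Since $\pi$ and $\mathrm{di}(\pi)$ visit the same states, matching schedulers agree on all untimed reachability objectives.

### 4.2 Expected Rewards

By (M), the conditional mean of the reward earned in a Markovian step is $\rho_\delta(s,\bot)$. Summing over steps gives the next result.

**Proposition 2.** *Matching schedulers have the same value for every expected reward objective.*

The choice $\delta=\infty$ now recovers [2, Thms. 3 and 4].

**Theorem 1.** *If all objectives are untimed reachability or expected reward objectives, then $A=A_\infty$.*

### 4.3 Timed Reachability

Let $\delta<\infty$. The steps in Markovian states are the ticks of $\mathrm{di}(\pi)$. There are infinitely many of them, since $T_i\to\infty$. Number them $j=1,2,\dots$, and let $X_j$ be the remaining sojourn time $R_n$ at the start of tick $j$. Then tick $j$ lasts $D_j=\min(X_j,\delta)$, and tick $k+1$ starts at time

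$$\tau_k=D_1+\dots+D_k\le k\delta.$$

We need two events:

$$Q_k=\{X_{k+1}>k\delta-\tau_k\},\qquad L_k=\{X_{k+1}\ge\delta\}.$$

On $Q_k$, the visit containing tick $k+1$ is still running when real time catches up with the digital reading $k\delta$. On $L_k$, tick $k+1$ does not end its visit.

**Example 1.** Let $\delta=1$, and suppose that the first two visits last $2.5$ and $0.3$. The first four ticks last $1,1,0.5,0.3$, so $\tau_3=2.5$ and $X_4=0.3$. The event $Q_3$ fails. Indeed, the third visit begins before time $3$ but after four ticks.

**Lemma 2.** *Under any scheduler and for all $k\in\mathbb N$,*

$$\Pr(Q_k)\ge(1+\lambda\delta)^ke^{-\lambda\delta k}\qquad\text{and}\qquad\Pr(L_k)\ge e^{-\lambda\delta}.$$

Put $\eta(k)=1-(1+\lambda\delta)^ke^{-\lambda\delta k}$. The error bounds of [2] are

$$\varepsilon^\downarrow(I)=\eta(k_a),\qquad \varepsilon^\uparrow(I)=[b<\infty]\,\eta(k_b)+[a>0]\,(1-e^{-\lambda\delta}),$$

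where the first summand of $\varepsilon^\uparrow(I)$ is absent for $b=\infty$. They vanish as $\delta\to0$, because $\ln(1+x)\ge x-x^2/2$ gives $\eta(t/\delta)\le\lambda^2t\delta/2$.

**Proposition 3.** *Under any scheduler of $\mathcal M$,*

$$\Pr\big(\pi\notin\Diamond^IG,\ \mathrm{di}(\pi)\in\Diamond^I_\delta G\big)\le\varepsilon^\downarrow(I),\qquad \Pr\big(\pi\in\Diamond^IG,\ \mathrm{di}(\pi)\notin\Diamond^I_\delta G\big)\le\varepsilon^\uparrow(I).$$

**Example 2.** Let a Markovian initial state lead to a probabilistic goal state, which leads to a non-goal sink, and let all rates be $\lambda$. For $I=[\delta,\infty)$ the true probability is $e^{-\lambda\delta}$. If $\mathrm{di}(I)$ contained $k_a=1$, the digital probability would be $1$. The gap $1-e^{-\lambda\delta}$ would then exceed $\varepsilon^\downarrow(I)=\eta(1)$.

Let $\varepsilon^\downarrow_\ell,\varepsilon^\uparrow_\ell$ be the two bounds for the interval of $\mathbb O_\ell$ if this is a reachability objective, and $0$ if it is a reward objective. Propositions 2 and 3 and the definition of matching give the following.

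**Corollary 1.** *If $\sigma$ and $\bar\sigma$ match and have values $v_\ell$ and $\bar v_\ell$, then $\bar v_\ell-\varepsilon^\downarrow_\ell\le v_\ell\le\bar v_\ell+\varepsilon^\uparrow_\ell$ for all $\ell$.*

For $p\in\mathbb R^d$, let $\varepsilon(p)=\prod_{\ell=1}^d\,[\,p_\ell-\varepsilon^\downarrow_\ell,\ p_\ell+\varepsilon^\uparrow_\ell\,]$. We arrive at the main theorem, which is [2, Thm. 5].

**Theorem 2.** *For any list of timed reachability, untimed reachability and expected reward objectives, and any threshold relations, $A^-\subseteq A\subseteq A^+$, where*

$$A^-=\{p'\in\mathbb R^d\mid\text{every }p\text{ with }p'\in\varepsilon(p)\text{ lies in }A_\delta\},\qquad A^+=\bigcup_{p\in A_\delta}\varepsilon(p).$$

## 5 Conclusion

The soundness of digitization rests on the conditional law of the remaining sojourn time. Its first-step probabilities give the transitions of the MDP, its truncated mean gives the rewards, and its truncated exponential moment gives the error bound. The error analysis uses only that all rates are at most $\lambda$, so the scheduler never has to be modified.

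## A Proofs for Schedulers and Untimed Reachability

Throughout the appendix, $\Pr$ and $\mathbb E$ refer to $\mathcal M$ under $\sigma$.

### A.1 Proof of Lemma 1

Fix $i$ and put $m=n-\sum_{i'<i}(m_{i'}+1)$, which is a function of $\pi_i$. Step $n$ belongs to visit $i$ iff $m\ge0$ and $t_i\ge m\delta$. On this event, conditioning on $\Pi_n$ means conditioning on $\pi_i$ and on $t_i\ge m\delta$, and we have $R_n=t_i-m\delta$.

If $s_i\in\mathrm{PS}$, the event is just $m=0$, so (P) is the definition of the path measure. If $s_i\in\mathrm{MS}$, then given $\pi_i$ the time $t_i$ is exponential and independent of $s_{i+1}$. Memorylessness gives (M). ∎

### A.2 Proof of Proposition 1

Let $h$ be a path of $\mathcal M_\delta$ of length $n$ ending in $s$. Since $\Pi_n$ determines $H_n$, Lemma 1 gives

$$\Pr(H_{n+1}=h\alpha s')=\Pr(H_n=h,\ a_n=\alpha)\,P_\delta(s,\alpha,s').$$

For $s\in\mathrm{PS}$ this follows from (P). For $s\in\mathrm{MS}$, by (M), the visit ends in step $n$ with probability $q_s$ and the successor is then drawn from $P(s,\bot,\cdot)$. Otherwise $S_{n+1}=s$.

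Multiplying these identities along a path shows that $\sigma$ and $\bar\sigma$ match whenever

$$\Pr(H_n=h,\ a_n=\alpha)=\Pr(H_n=h)\,\bar\sigma(h,\alpha)\qquad\text{for all }n,h,\alpha.\tag{1}$$

Given $\sigma$, define $\bar\sigma$ by (1), choosing any enabled action where $\Pr(H_n=h)=0$.

Given $\bar\sigma$, let $\sigma(\pi_i,\cdot)=\bar\sigma(H_n,\cdot)$, where $n$ is the first step of visit $i$. This $H_n$ is a measurable function of $\pi_i$, so $\sigma$ is a scheduler. A visit to a probabilistic state has only one step, so there (1) follows from (P). At Markovian states (1) holds because $\bot$ is the only action. ∎

## B Proofs for Expected Rewards

### B.1 Proof of Proposition 2

Assign to step $n$ the reward

$$r_n=\rho(S_n)\min(R_n,\delta)+\rho(S_n,a_n)\,[R_n<\delta].$$

The rewards of the steps of visit $i$ add up to $\rho(s_i)t_i+\rho(s_i,\alpha_i)$.

If $S_n\in\mathrm{PS}$, then $r_n=\rho_\delta(S_n,a_n)$. If $S_n=s\in\mathrm{MS}$, then by (M) the conditional means of $\min(R_n,\delta)$ and $[R_n<\delta]$ are $q_s/E(s)$ and $q_s$. Hence $\mathbb E(r_n\mid\Pi_n)=\rho_\delta(s,\bot)$.

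The indicator $U_n=[S_0,\dots,S_n\notin G]$ is determined by $\Pi_n$, and all terms are nonnegative. Taking expectations term by term, we get

$$\mathbb E\sum_nU_n\,r_n=\mathbb E\sum_nU_n\,\rho_\delta(S_n,a_n)\quad\text{in }[0,\infty].$$

The left side is the value in $\mathcal M$. The right side is the value in $\mathcal M_\delta$ under a matching scheduler. ∎

### B.2 Proof of Theorem 1

Take $\delta=\infty$. Matching schedulers agree on untimed reachability, and by Proposition 2 on expected rewards. By Proposition 1, the two models therefore have the same value vectors. ∎

## C Proofs for Timed Reachability

### C.1 Proof of Lemma 2

Let $N$ be the index of the step that is tick $j$, and let $\mathcal F_j$ be generated by $(N,\Pi_N)$. Then $\tau_{j-1}$ is $\mathcal F_j$-measurable. The event $N=n$ is determined by $\Pi_n$, so (M) applies on it. Thus, given $\mathcal F_j$, the time $X_j$ is exponential with rate at most $\lambda$. In particular, for every $\mathcal F_j$-measurable $t\ge0$,

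$$\Pr(X_j>t\mid\mathcal F_j)\ge e^{-\lambda t}.\tag{2}$$

Taking $j=k+1$ and $t=\delta$ gives the bound for $L_k$. Next, (2) yields

$$\mathbb E\big(e^{\lambda D_j}\mid\mathcal F_j\big)=1+\int_0^\delta\lambda e^{\lambda t}\Pr(X_j>t\mid\mathcal F_j)\,dt\ \ge\ 1+\lambda\delta.$$

Hence $\mathbb E\,e^{\lambda\tau_j}\ge(1+\lambda\delta)\,\mathbb E\,e^{\lambda\tau_{j-1}}$, and so $\mathbb E\,e^{\lambda\tau_k}\ge(1+\lambda\delta)^k$. Finally, (2) with $j=k+1$ and $t=k\delta-\tau_k$ gives

$$\Pr(Q_k)\ \ge\ \mathbb E\,e^{-\lambda(k\delta-\tau_k)}\ \ge\ (1+\lambda\delta)^ke^{-\lambda\delta k}.\qquad∎$$

### C.2 Proof of Proposition 3

Let $c_i$ be the number of ticks before visit $i$, so that $T_i=\tau_{c_i}$. For every $i$ and every $k\ge1$:

- **(a)** $c_i\le k$ implies $T_i<k\delta$. Each tick lasts at most $\delta$, and the last tick of a visit lasts less.
- **(b)** On $Q_k$, $c_i>k$ implies $T_i>k\delta$. The visit containing tick $k+1$ precedes visit $i$ and ends at time $\tau_k+X_{k+1}>k\delta$.
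- **(c)** On $L_k$, we have $c_i\ne k+1$, because tick $k+1$ does not end its visit.

As $n$ runs through the steps of visit $i$, the number of ticks in $H_n$ runs from $c_i$ to $e_i:=c_i+m_i$. Note that $c_{i+1}-1\le e_i\le c_{i+1}$. Two nonempty intervals meet iff each starts no later than the other ends, and $\mathrm{di}(I)$ is nonempty since $a<b$. Therefore:

- $\pi\in\Diamond^IG$ iff some visit $i$ to $G$ has $T_i\le b$ and $T_{i+1}\ge a$;
- $\mathrm{di}(\pi)\in\Diamond^I_\delta G$ iff some visit $i$ to $G$ has $c_i\le k_b$ and, if $a>0$, $e_i>k_a$.

We compare these conditions for the same visit $i$.

*The conditions on $b$* are vacuous if $b=\infty$. Otherwise $c_i\le k_b$ implies $T_i\le b$ by (a), and on $Q_{k_b}$ the converse holds by (b).

*The conditions on $a$* are vacuous if $a=0$. Otherwise $e_i>k_a$ implies $c_{i+1}>k_a$, which on $Q_{k_a}$ gives $T_{i+1}>a$ by (b). Conversely, $T_{i+1}\ge a$ implies $c_{i+1}>k_a$ by (a). On $L_{k_a}$, (c) improves this to $c_{i+1}\ge k_a+2$, so $e_i>k_a$.

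So the first event of the proposition requires that $a>0$ and $Q_{k_a}$ fails. The second requires that $b<\infty$ and $Q_{k_b}$ fails, or that $a>0$ and $L_{k_a}$ fails. Lemma 2 bounds these probabilities by $\varepsilon^\downarrow(I)$ and $\varepsilon^\uparrow(I)$, respectively. ∎

### C.3 Proof of Theorem 2

Call an index $\ell$ *maximizing* if $\rhd_\ell\in\{>,\ge\}$, and *minimizing* otherwise.

Let $p'\in A^-$. Put $p_\ell=p'_\ell+\varepsilon^\downarrow_\ell$ for maximizing $\ell$, and $p_\ell=p'_\ell-\varepsilon^\uparrow_\ell$ for minimizing $\ell$. Then $p'\in\varepsilon(p)$, so some $\bar\sigma$ achieves $p$. Proposition 1 provides a matching $\sigma$. By Corollary 1, in the two cases respectively,

$$v_\ell\ \ge\ \bar v_\ell-\varepsilon^\downarrow_\ell\ \rhd_\ell\ p'_\ell,\qquad v_\ell\ \le\ \bar v_\ell+\varepsilon^\uparrow_\ell\ \rhd_\ell\ p'_\ell.$$

Thus $\sigma$ achieves $p'$, and $p'\in A$.

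Now let $\sigma$ achieve $p'$, and take a matching $\bar\sigma$. Put $p_\ell=p'_\ell-\varepsilon^\uparrow_\ell$ for maximizing $\ell$, and $p_\ell=p'_\ell+\varepsilon^\downarrow_\ell$ for minimizing $\ell$. Again $p'\in\varepsilon(p)$. By Corollary 1, in the two cases respectively,

$$\bar v_\ell\ \ge\ v_\ell-\varepsilon^\uparrow_\ell\ \rhd_\ell\ p_\ell,\qquad \bar v_\ell\ \le\ v_\ell+\varepsilon^\downarrow_\ell\ \rhd_\ell\ p_\ell.$$

Thus $p\in A_\delta$, and $p'\in A^+$. ∎
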